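\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{observation}[thm]{Observation}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\SF}{\mathscr{F}}
\newcommand{\SU}{\mathscr{U}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EquivTo}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Universal D-modules and polynomial coordinate changes]{Universal $\CD$-modules and polynomial changes of coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
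We give a short proof of Cliff's theorem that convergent universal $\CD$- and $\CO$-modules are representations of the automorphism groups of the $n$-dimensional formal disc. The proof uses no stacks, and replaces Artin approximation by truncation of power series. We then show that every universal module is convergent. This answers a question of Cliff, and gives the equivalence in the form originally claimed by Beilinson and Drinfeld.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A quasi-conformal vertex algebra determines a $\CD$-module on every smooth curve, because changes of formal coordinate act on its underlying vector space \cite{FBZ}. The same construction works in dimension $n$. From a representation of the group $G$ of automorphisms of the formal disc it produces a \emph{universal $\CD$-module}: a relative $\CD$-module on each smooth $n$-dimensional family, compatible with base change and with \'etale maps. Beilinson and Drinfeld \cite[Proposition and Exercise 2.9.9]{BD} claimed that this is an equivalence of categories.

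Cliff \cite{C} proved that it is an equivalence onto the subcategory of \emph{convergent} universal $\CD$-modules, and asked whether there are any others. Her proof constructs stacks of \'etale germs, identifies sheaves on them with universal modules, and compares them with classifying stacks by means of a relative version of Artin's approximation theorem.

In this paper we work directly with the fibre $V$ of a universal module at the origin of $\BA^n$. An \'etale coordinate system at any point of any family identifies the fibre there with $V$. Every formal coordinate system is a limit of \'etale ones, since we can write it as a power series in a fixed \'etale coordinate system and truncate. For a convergent module the identifications pass to the limit. This one construction gives both the action of $G$ on $V$ and the isomorphism between the given module and the module associated to $V$.

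Our second observation is that convergence is automatic. Take $n=1$, and let $L_m$ be the operator on $V$ defined by the vector field $t^{m+1}\partial_t$. The vector field $t(1-bt)^{-1}\partial_t$ is regular near the zero section of $\BA^1_{k[b]}$, so it sends $v\in V$ to a \emph{polynomial} in $b$. The coefficients of this polynomial are the vectors $L_mv$, and hence almost all of them vanish. Section \ref{sec: automatic} deduces convergence from this argument.

\subsection{The key players}
We write $\SU^{\CO}_n$ and $\SU^{\CD}_n$ for the categories of universal $\CO$- and $\CD$-modules of dimension $n$, and add the superscript ``conv'' for the full subcategories of convergent objects. The subgroup of $G$ fixing the origin of the disc is denoted by $K$. All of these are defined in Section \ref{sec: definitions}.

We treat the two settings together: the letter $H$ means $K$ in the $\CO$-module setting, and $G$ in the $\CD$-module setting. The functor from $\Rep(H)$ to universal modules is denoted by $\Psi$.

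\subsection{The structure of the paper}
After fixing definitions in Section \ref{sec: definitions}, we prove the main theorem of \cite{C} in Section \ref{sec: convergent}:

\begin{thm}[Cliff]\label{thm: main}
The functor $\Psi$ gives equivalences of categories
\[
\Rep(K)\EquivTo\SU_n^{\CO,\mathrm{conv}},\qquad
\Rep(G)\EquivTo\SU_n^{\CD,\mathrm{conv}}.
\]
\end{thm}

In Section \ref{sec: automatic}, which is not needed for Theorem \ref{thm: main}, we remove the convergence hypothesis:

\begin{thm}\label{thm: all}
Every universal $\CO$- or $\CD$-module is convergent and of ind-finite type. In particular $\Rep(K)\simeq\SU_n^{\CO}$ and $\Rep(G)\simeq\SU_n^{\CD}$.
\end{thm}

The functor $\Psi$ is not new. It comes from the formal geometry of Gelfand and Kazhdan \cite{GK}, and is the functor (2.9.9.1) of \cite{BD}. The notions of order, convergence and ind-finite type are taken from \cite{C}. Recovering a bundle of finite order from the action of jets on one fibre is classical in the theory of natural bundles on manifolds \cite{T}, and Section \ref{sec: convergent} adapts that method. The counterpart of Theorem \ref{thm: all} in that theory is the finite order theorem of Palais--Terng \cite{PT} and Epstein--Thurston \cite{ET}.

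In algebraic geometry, natural vector bundles are discussed by Jordan and Orem \cite[Section 4]{JO}. For modules of finite rank, Cliff \cite[Section 5.2]{C} obtains finite order from the weights of dilations; see also Bouaziz and Rocha \cite{BR}, who bound the order of a Lie derivative in terms of the rank. We also use dilations, in the form of the deformation to the normal cone, and we end with an interpolation in the style of Moser's homotopy method. We are not aware of an earlier proof of Theorem \ref{thm: all}, where no finiteness is assumed.

\subsection{Conventions and notation}
All rings and schemes are over a field $k$ of characteristic zero, and need not be noetherian. Our categories are ordinary categories. For a vector space $V$ we put $V_R=V\otimes_kR$. We write $t=(t_1,\ldots,t_n)$, and congruences between tuples are meant componentwise.

We use the following standard facts \cite[\S17]{EGA}. A smooth $S$-scheme of relative dimension $n$ is locally \'etale over $\BA^n_S$, and an $S$-map from it to $\BA^n_S$ is \'etale exactly where its differential is invertible. A section of an \'etale map is an open embedding. An \'etale $S$-map identifies the infinitesimal neighbourhoods of a section with those of its image.

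\section{Universal modules and coordinates}\label{sec: definitions}

In \ref{subsec: modules} we recall universal modules and describe them by their fibres. In \ref{subsec: groups} we introduce the groups, and in \ref{subsec: charts} the two kinds of coordinate systems.

\subsection{Universal modules and their fibres}\label{subsec: modules}
A \emph{family} $X/S$ is a smooth morphism of relative dimension $n$. A \emph{morphism of families} $f\colon X/S\to X'/S'$ is a commutative square which is fibrewise \'etale; equivalently, $X\to X'\times_{S'}S$ is \'etale. A \emph{point} of $X/S$ is a map $a\colon\Spec R\to X$. Two $R$-points are \emph{close} if they have the same image in $S(R)$ and agree on $\Spec R_{\mathrm{red}}$.

A left $\CD_{X/S}$-module is a quasi-coherent sheaf $M$ on $X$ together with isomorphisms $a^*M\simeq b^*M$ for close points $a,b$, which are transitive and compatible with base change. This is the usual description by stratifications \cite[\S2]{BO}. It is also the same as a quasi-coherent sheaf on $(X/S)_{\mathrm{dR}}$, which is the definition in \cite{C}: by smoothness, points of $(X/S)_{\mathrm{dR}}$ lift Zariski locally to $X$, and two points of $X$ have the same image exactly when they are close.

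\begin{defn}
A \emph{universal $\CO$-module} $\SF$ consists of a quasi-coherent sheaf $\SF_{X/S}$ on $X$ for each family, and an isomorphism $\SF(f)\colon\SF_{X/S}\to f^*\SF_{X'/S'}$ for each morphism of families, compatible with composition. A \emph{universal $\CD$-module} is defined in the same way, using left $\CD_{X/S}$-modules.
\end{defn}

\begin{defn}\label{defn: convergent}
A universal $\CO$-module $\SF$ is \emph{of order $c$} if $\sigma^*\SF(f_1)=\sigma^*\SF(f_2)$ whenever $f_1,f_2\colon X\to X'$ are \'etale maps of families over $S$ which agree on the $c$th infinitesimal neighbourhood of a section $\sigma$ of $X/S$.

A universal $\CO$- or $\CD$-module is \emph{convergent} if it is a union of universal $\CO$-submodules of finite order. It is \emph{of ind-finite type} if it is a union of universal $\CO$-submodules whose sheaves are of finite type.
\end{defn}

The submodules are not required to be $\CD$-submodules; see Remark \ref{rmk: reading}.

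The \emph{fibre} of $\SF$ at an $R$-point $a$ is the $R$-module $\SF_a=a^*\SF_{X/S}$. The fibres are related by the following \emph{structure maps}:
\begin{itemize}
\item[(S1)] $\SF_a\to\SF_{a'}$, for $a'$ the base change of $a$ along $R\to R'$, inducing an isomorphism $\SF_a\otimes_RR'\simeq\SF_{a'}$;
\item[(S2)] $\SF_a\simeq\SF_{fa}$, for $f$ a morphism of families;
\item[(S3)] $\SF_a\simeq\SF_b$, for close points $a,b$ (only in the $\CD$-module setting).
\end{itemize}
Each kind is compatible with composition, and any two kinds commute. A quasi-coherent sheaf is the same as a system of fibres with maps (S1). Hence a universal module is the same as a system of fibres with structure maps, and a morphism is a system of linear maps commuting with them. Since sheaves and their morphisms glue, it is enough to give these data on a class of points which is stable under base change and contains every point Zariski locally on $\Spec R$.

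\subsection{The groups $G$ and $K$}\label{subsec: groups}
Let $G(R)$ be the group of automorphisms of the topological $R$-algebra $R[[t]]$. We identify $g$ with the tuple $(g(t_1),\ldots,g(t_n))$. The tuples which occur are those with nilpotent constant term $g(0)$ and invertible linear part, and the product $gh$ is the substitution $h(g)$. The subgroup $K$ is defined by $g(0)=0$. It is an affine group scheme, whose ring of functions is generated by the coefficients of $g$ and the inverse of the determinant of the linear part. Let $N_c\subset K$ be the subgroup defined by $g\equiv t$ modulo $(t)^{c+1}$.

We call $p\in H(R)$ \emph{polynomial} if its components are polynomials; its inverse need not be polynomial. A \emph{representation} of $H$ is a vector space $V$ with homomorphisms $H(R)\to GL(V_R)$, natural in $R$.

\begin{lemma}\label{lemma: reps}
\begin{enumerate}
\item A representation of $K$ is a directed union of finite-dimensional subrepresentations, on each of which some $N_c$ acts trivially.
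\item A linear map $\phi\colon V\to W$ between representations of $H$ is equivariant if it commutes with the polynomial elements of $H(R)$ for all $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every representation of an affine group scheme over a field is a directed union of finite-dimensional subrepresentations \cite[3.3]{W}. The finitely many matrix entries of such a subrepresentation involve only finitely many coefficients of $g$.

(2) Let $v\in V$ and $g\in K(R)$. Choose $c\ge1$ such that $N_c$ fixes $v$ and $\phi(v)$, and let $p$ be the truncation of $g$ to degree $c$. Then $g^{-1}p\in N_c(R)$, so $\phi(gv)=\phi(pv)=p\phi(v)=g\phi(v)$. Finally, any $g\in G(R)$ is the product of $g-g(0)\in K(R)$ and the polynomial element $t+g(0)$.
\end{proof}

\subsection{Charts and frames}\label{subsec: charts}
An $R$-point $a$ of $X/S$ defines a section $\sigma_a$ of $X\times_S\Spec R$. Let $\hO_a$ be the ring of functions on the formal neighbourhood of $\sigma_a$, and let $I_a\subset\hO_a$ be the ideal of $\sigma_a$. We give $\hO_a$ the $I_a$-adic topology, and write $h(a)\in R$ for the value of a function $h$ along $\sigma_a$.

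\begin{defn}
A \emph{chart} at $a$ is an \'etale $R$-map $x\colon U\to\BA^n_R$, defined on an open neighbourhood $U$ of $\sigma_a$, such that $x(a)$ is nilpotent. We identify a chart with its restrictions to smaller neighbourhoods. A \emph{frame} at $a$ is an isomorphism $z\colon R[[t]]\to\hO_a$ of topological $R$-algebras; we identify it with the tuple $(z(t_i))$.

A chart or frame is \emph{centred} if its value at $a$ is zero. \emph{In the $\CO$-module setting we allow only centred charts and frames.}
\end{defn}

Every point has a chart Zariski locally, and charts can be base changed. So from now on we consider only points which have a chart. A chart $x$ identifies the formal neighbourhood of $\sigma_a$ with that of $x(a)$, which is also that of $0$. It therefore defines a frame, again denoted by $x$. The set $P_a$ of frames is thus non-empty, and $H(R)$ acts simply transitively on it by $zg=g(z)$.

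The sets $P_a$ have equivariant structure maps of their own, which are continuous and satisfy the compatibilities of \ref{subsec: modules}. For (S1) we extend scalars. For (S2) we use the isomorphism $f^*\colon\hO_{fa}\to\hO_a$. For (S3) we note that $\hO_a=\hO_b$ as topological $R$-algebras, because the ideals of $\sigma_a$ and $\sigma_b$ are of finite type and have the same radical.

\begin{observation}\label{obs: dense}
\emph{Every frame is a limit of charts.} Indeed, a polynomial $p\in H(R)$ is \'etale near the zero section of $\BA^n_R$, so if $x$ is a chart at $a$, then so is $xp=p(x)$. Any frame has the form $xg$, and is the limit of the charts $xp_m$, where $p_m$ is the truncation of $g$ to degree $m\ge 1$.
\end{observation}

\section{Convergent universal modules}\label{sec: convergent}

In this section we prove Theorem \ref{thm: main}. We define $\Psi$ in \ref{subsec: Psi}, show in \ref{subsec: fibre} that every convergent module is in its essential image, and check in \ref{subsec: proof} that it is fully faithful.

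\subsection{From representations to universal modules}\label{subsec: Psi}
For $V\in\Rep(H)$, put
\[
\Psi(V)_a=(P_a\times V_R)/H(R),\qquad [zg,v]=[z,gv].
\]
For each frame $z$ the map $v\mapsto[z,v]$ is a bijection $V_R\to\Psi(V)_a$, and the resulting $R$-module structure does not depend on $z$. The structure maps of the sets $P_a$ make $\Psi(V)$ a universal module, functorially in $V$. Since we can always use centred frames, forgetting the $\CD$-module structure corresponds to restricting from $G$ to $K$.

\begin{prop}\label{prop: image}
The module $\Psi(V)$ is convergent and of ind-finite type.
\end{prop}

\begin{proof}
We may assume that $H=K$, and by Lemma \ref{lemma: reps}(1) that $V$ is finite-dimensional and fixed by $N_c$. Then the sheaves of $\Psi(V)$ are locally free of finite rank. Let $f_1,f_2,\sigma$ be as in Definition \ref{defn: convergent}. Working locally on $S$, choose a frame $z$ at $f_1\sigma=f_2\sigma$. The frames $f_1^*z$ and $f_2^*z$ agree modulo $I_\sigma^{c+1}$, so they differ by an element of $N_c$. Hence $[f_1^*z,v]=[f_2^*z,v]$ for all $v$, and $\Psi(V)$ is of order $c$.
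\end{proof}

\subsection{From universal modules to representations}\label{subsec: fibre}
Let $\SF$ be a universal module, and let $V$ be its fibre at the origin of $\BA^n/k$. The fibre at the $R$-point $0$ of this family is then $V_R$. The frames at this point are the elements of $H(R)$, and the polynomial ones are charts.

A chart $x\colon U\to\BA^n_R$ at a point $a$ of $X/S$ gives morphisms of families $\BA^n/k\leftarrow U/R\to X/S$, and hence an isomorphism
\begin{equation}\label{eq: e}
e_x\colon V_R=\SF_0\simeq\SF_{x(a)}\simeq\SF_{\sigma_a}\simeq\SF_a.
\end{equation}
The first map is (S3), and is the identity if $x$ is centred; the other two come from (S2). The isomorphism $e_x$ is natural in $\SF$ and unchanged by shrinking $U$, and $e_t=1$. The compatibilities among the structure maps give the following:
\begin{itemize}
\item[(N1)] the formation of $e_x$ commutes with base change;
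\item[(N2)] if $x$ is a chart at $fa$, then (S2) carries $e_{f^*x}(v)$ to $e_x(v)$;
\item[(N3)] if $a,b$ are close, then (S3) carries $e_x(v)\in\SF_a$ to $e_x(v)\in\SF_b$.
\end{itemize}
Let $p\in H(R)$ be polynomial. Following the element $e_p(v)\in\SF_0$ along the three maps in \eqref{eq: e}, using (N3) once and (N2) twice, we find that
\begin{equation}\label{eq: polynomial}
e_{xp}=e_x\circ e_p.
\end{equation}

We shall use convergence only through the following consequence.

\begin{defn}
We say that $\SF$ is \emph{continuous} if for each $v\in V$ there is an integer $c$ such that $e_x(v)=e_y(v)$ for all points $a$ and all centred charts $x,y$ at $a$ with $x\equiv y$ modulo $I_a^{c+1}$.
\end{defn}

This condition depends only on the underlying $\CO$-module. A module of order $c$ is continuous: apply Definition \ref{defn: convergent} to $x,y\colon U\to\BA^n_R$. It follows that a convergent module is continuous, since $V$ is spanned by the images of the fibres of its submodules of finite order.

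\begin{prop}\label{prop: reconstruction}
If $\SF$ is continuous, then $V$ carries a representation of $H$ such that $\Psi(V)\simeq\SF$.
\end{prop}

\begin{proof}
\emph{Step 1: we define $e_z$ for every frame $z$.} Let $v\in V_R$, and choose charts $x_m\to z$ by Observation \ref{obs: dense}. For large $m$ the chart $y_m=x_m-z(a)$ is centred, and $x_m=y_m\tau$ with $\tau=t+z(a)$. By \eqref{eq: polynomial},
\[
e_{x_m}(v)=e_{y_m}(e_\tau v).
\]
Since $e_\tau v$ is a finite $R$-linear combination of elements of $V$, continuity shows that this sequence is eventually constant. Call its eventual value $e_z(v)$. Interleaving two sequences shows that it does not depend on the choice of the $x_m$. The map $e_z\colon V_R\to\SF_a$ is $R$-linear, and agrees with \eqref{eq: e} when $z$ comes from a chart. Properties (N1)--(N3) hold for frames, because the structure maps of the sets $P_a$ preserve limits.

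\emph{Step 2: we extend \eqref{eq: polynomial}.} Let $g\in H(R)$, with truncations $p_m$. Then $x_mp_m\to zg$. Indeed, in $\hO_a/I_a^N$ we have $x_m=z$ for large $m$, and the components of $z$ are nilpotent there, so $p_m(x_m)=g(z)$ for large $m$. For fixed $v$ and large $m$ we therefore have
\begin{equation}\label{eq: formal}
e_{zg}(v)=e_{x_mp_m}(v)=e_{x_m}(e_{p_m}v)=e_{x_m}(e_gv)=e_z(e_gv).
\end{equation}

\emph{Step 3: conclusion.} At the point $0$, equation \eqref{eq: formal} says that $e_{hg}=e_he_g$ for $h,g\in H(R)$. Together with $e_t=1$ and (N1), this shows that $gv=e_g(v)$ is a representation of $H$. At an arbitrary point, \eqref{eq: formal} says that the map
\[
\Psi(V)_a\to\SF_a,\qquad[z,v]\mapsto e_z(v)
\]
is well defined. Taking $z$ to be a chart shows that it is an isomorphism, and it commutes with the structure maps by (N1)--(N3).
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}\label{subsec: proof}
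By Propositions \ref{prop: image} and \ref{prop: reconstruction}, the essential image of $\Psi$ consists of the convergent modules. Identify the fibre of $\Psi(V)$ at the origin with $V$ by $v\mapsto[t,v]$. This recovers $\phi$ from $\Psi(\phi)$, so $\Psi$ is faithful.

The structure maps in \eqref{eq: e} carry the frame $t$ to the frame $x$, so in $\Psi(V)$ we have $e_x(v)=[x,v]$. Let $\Phi\colon\Psi(V)\to\Psi(W)$ be a morphism, with fibre $\phi\colon V\to W$ at the origin. Since $e_x$ is natural,
\[
\Phi[x,v]=[x,\phi(v)]\qquad\text{for every chart }x.
\]
Taking $x$ to be a polynomial $p\in H(R)$, and using $[p,v]=[t,pv]$, we obtain $\phi(pv)=p\phi(v)$. Thus $\phi$ is equivariant by Lemma \ref{lemma: reps}(2), and the displayed formula says that $\Phi=\Psi(\phi)$. \qed

\section{Automatic convergence}\label{sec: automatic}

In this section we prove Theorem \ref{thm: all}. By Propositions \ref{prop: reconstruction} and \ref{prop: image}, it suffices to prove the following:

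\begin{prop}\label{prop: continuous}
Every universal $\CO$-module $\SF$ is continuous.
\end{prop}

We prove an infinitesimal version in \ref{subsec: Lie}, and integrate it in \ref{subsec: integrate}. We keep the notation of \ref{subsec: fibre}, and all charts are centred.

\subsection{Lie derivatives}\label{subsec: Lie}
Let $x\colon U\to\BA^n_R$ be a chart at $a$, and let $\xi$ be an $n$-tuple of functions on $U$ with $\xi(a)=0$. Then $x+\eps\xi$ is a chart over $R[\eps]/(\eps^2)$, and we define $L(x,\xi)\in\End_R(V_R)$ by
\[
e_x^{-1}\circ e_{x+\eps\xi}=1+\eps L(x,\xi).
\]
The last map of \eqref{eq: e} cancels in this expression, so $L(x,\xi)$ depends only on the pointed $R$-scheme $(U,\sigma_a)$ and on $x$ and $\xi$. It is unchanged by shrinking $U$, and commutes with base change.

It is also $R$-linear in $\xi$. Indeed, over $R[\eps_1,\eps_2]/(\eps_1,\eps_2)^2$ we have
\[
e_x^{-1}\circ e_{x+\eps_1\xi+\eps_2\eta}=1+\eps_1L(x,\xi)+\eps_2L(x,\eta),
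\]
as we see by setting each $\eps_i$ to zero in turn; now specialise $\eps_i\mapsto r_i\eps$ with $r_i\in R$.

For $q\in R[t]^n$ with $q(0)=0$, we write $L(q)=L(t,q)$. Applying \eqref{eq: polynomial} to $p=t+\eps q$ gives $L(x,q(x))=L(q)$ for every chart $x$.

\begin{lemma}\label{lemma: Taylor}
Write $\xi=\sum_{m\ge1}q_m(x)$ in $\hO_a^{\,n}$, with $q_m\in R[t]^n$ homogeneous of degree $m$. For each $v\in V$, we have $L(q_m)v=0$ for all large $m$, and
\[
L(x,\xi)v=\sum_{m\ge1}L(q_m)v.
\]
\end{lemma}

\begin{proof}
The section $\sigma_a$ is open in the \'etale $R$-scheme $x^{-1}(0)$. Removing its complement from $U$, we may assume that $x^{-1}(0)=\sigma_a$. Let $x'\colon U'\to\BA^n_{R[s]}$ be the base change of $x$ along
\[
\BA^n_{R[s]}\to\BA^n_R,\qquad(s,t)\mapsto st.
\]
Then $x'$ is \'etale, so $U'$ is a family over $R[s]$. The section $\sigma_a$ and the zero section together define a section of $U'$, at which $x'$ is a chart. Let $\xi'$ be the pullback of $\xi$ to $U'$, and consider the polynomial
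\[
Q(s)=L(x',\xi')v\ \in\ V_{R[s]}=V_R[s].
\]
Setting $s=1$ recovers $(U,\sigma_a,x,\xi)$, so $Q(1)=L(x,\xi)v$.

For each $N$, the components of $\xi-\sum_{m<N}q_m(x)$ lie in the ideal sheaf $(x)^N$. Since $x$ pulls back to $sx'$, we have $\xi'=\sum_{m<N}s^mq_m(x')$ after base change to $R[s]/(s^N)$. Therefore
\[
Q(s)\equiv\sum_{m<N}s^mL(q_m)v\pmod{s^N}.
\]
As $N$ is arbitrary, the vectors $L(q_m)v$ are the coefficients of the polynomial $Q$. Both claims follow.
\end{proof}

\begin{corollary}\label{cor: vanishing}
For each $v\in V$ there is $c\ge1$ such that $L(x,\xi)v=0$ for all $a$, $x$ and $\xi$ with $\xi\equiv0$ modulo $I_a^{c+1}$.
\end{corollary}

\begin{proof}
Write $h\partial_i$ for the tuple with $h$ in the $i$th place and zeros elsewhere. For each $i$, apply Lemma \ref{lemma: Taylor} over $R=k[b_1,\ldots,b_n]$ to the chart $t$ and the tuple
\[
\xi=\Big(\prod_{j=1}^n\frac1{1-b_jt_j}-1\Big)\partial_i=\sum_{|J|\ge1}b^Jt^J\partial_i,
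\]
which is regular near the zero section. We obtain $c\ge1$ such that
\[
\sum_{|J|=m}b^J\,L(t^J\partial_i)v=0\qquad\text{for all $m>c$ and all $i$.}
\]
The vectors $L(t^J\partial_i)v$ lie in $V$, because $t^J\partial_i$ is defined over $k$. Comparing coefficients of $b^J$, we see that they vanish for $|J|>c$. By base change and linearity, $L(q)v=0$ for every homogeneous $q$ of degree greater than $c$, over every ring. A second application of Lemma \ref{lemma: Taylor} gives the result.
\end{proof}

\subsection{Proof of Proposition \ref{prop: continuous}}\label{subsec: integrate}
Let $v\in V$, and take $c$ from Corollary \ref{cor: vanishing}. Let $x,y$ be charts at $a$ such that $\xi=y-x$ vanishes modulo $I_a^{c+1}$. Since $c\ge1$, the tuple $x_u=x+u\xi$ over $R[u]$ has the same differential as $x$ along the section, so it is a chart. Put
\[
w(u)=e_{x_u}(v)\ \in\ \SF_a\otimes_RR[u]=\SF_a[u].
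\]
Base change along $u\mapsto u+\eps$ gives
\[
w(u+\eps)=e_{x_u+\eps\xi}(v)=e_{x_u}\big(v+\eps L(x_u,\xi)v\big)=w(u).
\]
Thus the polynomial $w$ has derivative zero, and in characteristic zero it is constant. In particular $e_x(v)=w(0)=w(1)=e_y(v)$. This proves the proposition, and with it Theorem \ref{thm: all}. \qed

\begin{rmk}\label{rmk: reading}
Convergent universal $\CD$-modules are described in two ways in \cite{C}: through modules of finite order in Section 7.1, and as modules of ind-finite type in Section 7.3. In the second description the submodules are explicitly only $\CO$-submodules. The first must be read in the same way, as we have done in Definition \ref{defn: convergent}.

To see this, suppose that $V\in\Rep(G)$ and that $\Psi(V)$ is itself of order $c$. Then the vector fields $t^J\partial_i$ with $|J|>c$ act on $V$ by zero. Taking repeated brackets with the $\partial_j$, we find that all polynomial vector fields act by zero, and hence that dilations act trivially. For $n\ge1$, a definition using $\CD$-submodules of finite order would therefore exclude the universal module $\CD_{X/S}$, whose fibre $k[\partial_1,\ldots,\partial_n]$ is a representation of $G$ with non-zero weights.
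\end{rmk}

\end{document}
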